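\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spatially Dependent Resetting via Gambler's Ruin]
{Search Times under Spatially Dependent Resetting via Gambler's Ruin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60J60}
\keywords{diffusive search, resetting, hitting time, scale function}

\begin{abstract}
A Brownian searcher on $\mathbb{R}$ starts at the origin and is sent back there at a rate $r(x)$ that depends on its position. Pinsky found a formula for the mean time $E_0^{(r)}T_a$ needed to reach a point $a$, estimated its growth in $a$, and located the decay rate of $r$ at which it becomes infinite. We give a short, elementary proof of these three theorems. A gambler's ruin computation expresses $E_0^{(r)}T_a$, for all $a$ at once, through the solution $S$ of $\frac D2S''=rS$, $S(0)=0$, $S'(0)=1$, where $D$ is the diffusion constant. The mean time is finite for every $a$ exactly when $1/S'$ is integrable, and it is then comparable to $|S(a)|$. The estimates follow by comparing $S$ near infinity with a power or an exponential. For quadratically decaying rates, this also removes the loss of $\epsilon$ from Pinsky's exponents, as he expected to be possible.
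\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

Brownian motion on the line reaches every point, but the mean time it takes to do so is infinite. Evans and Majumdar \cite{EM1} showed that the mean becomes finite if the motion is returned to its starting point at a constant rate, and in \cite{EM2} they allowed the rate to vary in space. The large literature that followed is surveyed in \cite{EMS}. For general spatially dependent rates, the mean search time was analyzed by Pinsky \cite{P}. This paper gives a simpler proof of the three theorems of \cite{P}.

The model is as follows. Fix $D>0$ and a continuous function $r\ge0$ on $\mathbb{R}$, not identically zero. The process $X(t)$ starts at $0$ and moves as $\sqrt D$ times a standard Brownian motion until a clock rings. Given the Brownian path, the clock rings at rate $r(X(t))$. The process then jumps to $0$ and starts again, independently of its past. Its generator is
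\begin{equation}\label{generator}
\mathcal{L}f(x)=\frac D2f''(x)+r(x)\big(f(0)-f(x)\big).
\end{equation}
We write $P_0^{(r)}$ and $E_0^{(r)}$ for its law and expectation, and put $T_a=\inf\{t\ge0:X(t)=a\}$. We take $X$ to be right continuous. The left continuous version used in \cite{P} has the same $T_a$ almost surely, since a reset from exactly $a$ has probability zero. For a constant rate, one has \cite{EM1,EM2}
\begin{equation}\label{constantr}
E_0^{(r)}T_a=\frac1r\big(e^{\sqrt{2r/D}\,|a|}-1\big).
\end{equation}

In \cite{P}, $E_0^{(r)}T_a$ is written as a quotient of the solutions of two boundary value problems on a half-line; see \cite{KBHR} for this quotient in the case of general processes. The two solutions are computed with the help of criticality theory and Martin boundaries. They are estimated with test functions that are tuned to satisfy inequalities on the whole line, and changes of $r$ on a compact set are handled by a theorem on the equivalence of Green's functions. We need none of these tools. We use Dynkin's formula on a bounded interval and the convexity of one function, and our test functions only have to work near infinity.

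Our starting point is that the nonlocal term in \eqref{generator} disappears when $f(0)=0$. This was used by Garc\'ia-Valladares, Prados, Manacorda and Plata \cite[Section II]{GPMP} for a bounded interval with resetting endpoints, and the function $F_b$ of Section \ref{proofformula} is theirs, up to sign and scaling. We combine it with the classical martingale solution of the gambler's ruin problem. The comparison argument in Proposition \ref{ode} is a standard one of Sturm type. The truncation to a bounded interval comes from \cite{P}, and our test functions are simplified forms of those used there. What we add is Propositions \ref{formula} and \ref{criterion}, which reduce both finiteness and growth to a single initial value problem.

Let $S$ be the solution on $\mathbb{R}$ of the linear equation
\begin{equation}\label{S}
\frac D2S''=rS,\qquad S(0)=0,\quad S'(0)=1.
\end{equation}
The first proposition collects what we need to know about it.

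\begin{proposition}\label{ode}
\noindent i. $S$ is convex on $[0,\infty)$ and concave on $(-\infty,0]$. In particular, $S'\ge1$ and $|S(x)|\ge|x|$.

\noindent ii. Let $g$ be a $C^2$ function on $(0,\infty)$ with $g,g'>0$. Then, as $x\to\infty$,
\begin{align*}
S=O(g)\ \text{ and }\ S'=O(g'),&\quad\text{if }\ r\le \frac D2\frac{g''}g\ \text{ for large }x;\\
g=O(S)\ \text{ and }\ g'=O(S'),&\quad\text{if }\ r\ge \frac D2\frac{g''}g\ \text{ for large }x.
\end{align*}
\end{proposition}

Define a positive continuous function $\rho$ on $\mathbb{R}$ by $\rho(0)=\frac12$ and
$$
\rho(x)=\frac1{S^2(x)}\int_0^xS(y)dy,\quad x\neq0.
$$
In the formulas for $E_0^{(r)}T_a$ below, both sides may be infinite.

\begin{proposition}\label{formula}
\begin{equation}\label{main}
E_0^{(r)}T_a=\begin{cases}
\frac2D\,S(a)\int_{-\infty}^a\rho(x)dx,& a>0;\\[4pt]
\frac2D\,|S(a)|\int_a^{\infty}\rho(x)dx,& a<0.
\end{cases}
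\end{equation}
\end{proposition}

\begin{proposition}\label{criterion}
\noindent i. For $a>0$, $E_0^{(r)}T_a$ is finite if and only if $\int_{-\infty}^0\frac{dx}{S'(x)}<\infty$. For $a<0$, it is finite if and only if $\int_0^{\infty}\frac{dx}{S'(x)}<\infty$.

\noindent ii. If both integrals converge, then $E_0^{(r)}T_a/|S(a)|$ lies between two positive constants for all $a\ne0$, and it converges as $|a|\to\infty$.
\end{proposition}

\begin{remark}
Part (i) has the same form as the classical speed measure test for a recurrent diffusion without jumps that has scale function $S$ and a constant diffusion coefficient.
\end{remark}

We now state the three theorems, numbered as in the arXiv version of \cite{P}. The first expresses the mean search time through a positive solution of the differential equation in \eqref{S}. We do not need it for the other two.

\begin{theorem}\label{rep}
Let $\phi$ be any positive solution of $\frac D2\phi''=r\phi$ on $\mathbb{R}$, and let $a>0$.

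\noindent i. If $\int_{-\infty}^0\phi^{-2}(x)dx<\infty$, then
$$
E_0^{(r)}T_a=\frac{2\phi(a)}{D\int_{-\infty}^0\phi^{-2}(x)dx}
\int_{-\infty}^0dx\,\phi^{-2}(x)\int_0^ady\,\phi^{-2}(y)\int_x^y\phi(z)dz.
$$

\noindent ii. If $\int_{-\infty}^0\phi^{-2}(x)dx=\infty$, then
$$
E_0^{(r)}T_a=\frac{2\phi(a)}D\int_0^ady\,\phi^{-2}(y)\int_{-\infty}^y\phi(z)dz.
$$
Solutions of both kinds exist. The same statements, applied to $\phi(-\,\cdot)$, give $E_0^{(r)}T_{-a}$.
\end{theorem}

\begin{remark}
The formulas in \cite[Theorem 1]{P} are the cases where $\phi$ is one of the functions called $\phi_3$ and $\phi_1$ there. The arXiv version prints the factor $\frac2D$ as $2$. For constant $r$, taking $\phi(x)=e^{\sqrt{2r/D}\,x}$ in (ii) and comparing with \eqref{constantr} confirms that $\frac2D$ is correct.
\end{remark}

\begin{theorem}\label{exponential}
Suppose that $l>-1$, that $c_1,c_2,\gamma_1,\gamma_2>0$, and that
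$$
c_1(\gamma_1+x^2)^l\le r(x)\le c_2(\gamma_2+x^2)^l\quad\text{for large }|x|.
$$
Choose any $K_1,K_2$ with $0<K_1<\frac{\sqrt{2c_1/D}}{l+1}$ and $K_2>\frac{\sqrt{2c_2/D}}{l+1}$. Then, for suitable $M_1,M_2>0$,
\begin{equation}\label{growth}
M_1|a|e^{K_1(1+a^2)^{\frac{l+1}2}}\le E_0^{(r)}T_a\le M_2e^{K_2(1+a^2)^{\frac{l+1}2}},\quad a\in\mathbb{R}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{P} the hypothesis is imposed for all $x$, and $K_1,K_2$ are not specified. The constant $\frac{\sqrt{2c/D}}{l+1}$ agrees with the one that Keidar and Reuveni \cite{KR} obtain, from an asymptotic ansatz, for the tails of the stationary density when $r(x)\sim c|x|^{2l}$.
\end{remark}

For $\lambda>0$, put $m(\lambda)=\frac{1+\sqrt{1+8\lambda}}2$. This is the positive root of $m(m-1)=2\lambda$. It is strictly increasing in $\lambda$, and $m(1)=2$.

\begin{theorem}\label{quadratic}
Let $\gamma,\gamma_1,\gamma_2>0$, $\lambda>1$ and $1<\lambda_1\le\lambda_2$.

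\noindent i. $E_0^{(r)}T_a$ is infinite for every $a\ne0$ whenever $r(x)\le\frac D{\gamma+x^2}$ for large $|x|$.

\noindent ii. $E_0^{(r)}T_a$ is finite for every $a$ whenever $r(x)\ge\frac{D\lambda}{\gamma+x^2}$ for large $|x|$.

\noindent iii. For the rate $r(x)=\frac{D\lambda}{\max(1,x^2)}$, there is a $C>0$ such that $E_0^{(r)}T_a\sim C|a|^{m(\lambda)}$ as $|a|\to\infty$.

\noindent iv. Whenever $\frac{D\lambda_1}{\gamma_1+x^2}\le r(x)\le\frac{D\lambda_2}{\gamma_2+x^2}$ for large $|x|$, there are $C_1,C_2>0$ with
$$
C_1|a|^{m(\lambda_1)}\le E_0^{(r)}T_a\le C_2|a|^{m(\lambda_2)},\quad |a|\ge1.
$$
\end{theorem}

\begin{remark}
In \cite{P}, part (iv) has the exponents $m(\lambda_1)-\epsilon$ and $m(\lambda_2)+\epsilon$, and the hypothesis is imposed for all $x$. The version with $\epsilon=0$ is stated there as an expectation.
\end{remark}

Sections \ref{proofode}--\ref{proofcriterion} contain the proofs of the propositions, and Sections \ref{proofrep}--\ref{proofquad} those of the theorems. Passing from $X$ to $-X$ replaces $a$, $r(x)$, $S(x)$ and $\rho(x)$ by $-a$, $r(-x)$, $-S(-x)$ and $\rho(-x)$. We call this \emph{reflection}, and use it to transfer statements from one half-line to the other.

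\section{Proof of Proposition \ref{ode}}\label{proofode}

Suppose that
\begin{equation}\label{h}
\frac D2h''\ge rh\ \text{ on }[R,\infty),\qquad h(R)\ge0,\qquad h'(R)>0.
\end{equation}
Up to the first zero of $h'$ we have $h\ge0$, hence $h''\ge0$, hence $h'\ge h'(R)$. So $h'$ has no zero, and $h,h',h''\ge0$ on all of $[R,\infty)$.

For part (i), take $h=S$ and $R=0$, and then reflect. For part (ii), choose $R>0$ so that the assumed inequality holds on $[R,\infty)$. Take $h=Cg-S$ in the first case and $h=CS-g$ in the second. For large $C$, \eqref{h} holds, and the inequalities $h,h'\ge0$ are the required bounds.
\hfill$\square$

\section{Proof of Proposition \ref{formula}}\label{proofformula}

By reflection, assume that $a>0$. Fix $b<0$ and put $\tau=T_a\wedge T_b$. All jumps of $X$ land at $0$, so $X$ stays in $[b,a]$ up to time $\tau$. For $f\in C^2(\mathbb{R})$ we have Dynkin's formula,
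\begin{equation}\label{dynkin}
E_0^{(r)}f(X(t\wedge\tau))=f(0)+E_0^{(r)}\int_0^{t\wedge\tau}\mathcal{L}f(X(s))ds.
\end{equation}
(Apply It\^o's formula, noting that the number of resets by time $t$ has compensator $\int_0^tr(X(s))ds$. The martingale terms have mean zero because $f$, $f'$ and $r$ are bounded on $[b,a]$.)

Let $F=F_b$ solve
\begin{equation}\label{F}
\frac D2F''=1+rF\ \text{ on }\mathbb{R},\qquad F(0)=F(b)=0.
\end{equation}
To obtain $F$, take any solution that vanishes at $0$ and add a suitable multiple of $S$, using $S(b)\ne0$.

Since $S$ and $F$ vanish at $0$, we have $\mathcal{L}S=0$ and $\mathcal{L}F=1$. Taking $f=F$ in \eqref{dynkin} gives $E_0^{(r)}(t\wedge\tau)\le\max_{[b,a]}F$, so $\tau<\infty$ almost surely. Put $p=P_0^{(r)}(T_a<T_b)$. Letting $t\to\infty$ in \eqref{dynkin}, with $f=S$ and with $f=F$, gives
$$
pS(a)+(1-p)S(b)=0,\qquad E_0^{(r)}\tau=pF_b(a).
$$
Now let $b\to-\infty$. Since $S(b)\to-\infty$, the first identity shows that $p\to1$. The times between resets are positive, independent and identically distributed, so a bounded time interval contains only finitely many resets and $X$ is bounded on it. Thus $\tau\uparrow T_a$, and by monotone convergence,
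\begin{equation}\label{limit}
E_0^{(r)}T_a=\lim_{b\to-\infty}F_b(a).
\end{equation}

It remains to compute $F$. By \eqref{S} and \eqref{F}, the function $F'S-FS'$ vanishes at $0$ and has derivative $\frac2DS$. Hence $(F/S)'=\frac2D\rho$ away from $0$. The ratio $F/S$ vanishes at $b$ and extends continuously to $0$, with value $F'(0)$. Therefore
$$
F_b(a)=\frac2DS(a)\int_b^a\rho(x)dx,
$$
and \eqref{main} follows from \eqref{limit}.
\hfill$\square$

\section{Proof of Proposition \ref{criterion}}\label{proofcriterion}

For $x>0$, the convexity of $S$ gives
$$
\frac12S^2(x)=\int_0^xSS'\le S'(x)\int_0^xS,\qquad
\int_0^xS\le\frac x2S(x),\qquad S(x)\ge\frac x2S'\Big(\frac x2\Big).
$$
Consequently,
$$
\frac1{2S'(x)}\le\rho(x)\le\frac1{S'(x/2)},
$$
and by reflection this holds for $x<0$ as well. So on each half-line, $\rho$ is integrable if and only if $1/S'$ is. Together with \eqref{main}, this proves (i).

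Under the hypothesis of (ii), $\rho$ is integrable on $\mathbb{R}$. By \eqref{main}, the ratio $E_0^{(r)}T_a/|S(a)|$ lies between $\frac2D\min\big(\int_{-\infty}^0\rho,\int_0^\infty\rho\big)$ and $\frac2D\int_{\mathbb{R}}\rho$, and it tends to the latter as $|a|\to\infty$.
\hfill$\square$

\section{Proof of Theorem \ref{rep}}\label{proofrep}

We compute $F=F_b$ again, with $\phi$ in place of $S$. Put $W=F'\phi-F\phi'$. Then $W'=\frac2D\phi$ and $(F/\phi)'=\phi^{-2}W$. Since $F(0)=0$, for every $x\le0$ we have
$$
\frac{F(a)}{\phi(a)}=\int_0^a\phi^{-2}W=W(x)\int_0^a\phi^{-2}+\frac2DH(x),
$$
where
$$
H(x)=\int_0^ady\,\phi^{-2}(y)\int_x^y\phi(z)dz.
$$
Average this identity over $x\in[b,0]$ with the weight $\phi^{-2}(x)$. The term containing $W(x)$ drops out, because $\int_b^0\phi^{-2}W=[F/\phi]_b^0=0$. By \eqref{limit},
$$
E_0^{(r)}T_a=\frac{2\phi(a)}D\lim_{b\to-\infty}\frac{\int_b^0\phi^{-2}(x)H(x)dx}{\int_b^0\phi^{-2}(x)dx}.
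$$
If $\int_{-\infty}^0\phi^{-2}<\infty$, this is (i). Otherwise the normalized weight of each bounded interval tends to $0$. The averages of the positive monotone function $H$ then tend to $H(-\infty)\in(0,\infty]$, which is (ii). Reflection gives the formulas for $E_0^{(r)}T_{-a}$.

For existence, pick $x_0$ with $r(x_0)>0$, and let $\phi$ be the solution with $\phi(x_0)=1$ and $\phi'(x_0)=0$. It is convex as long as it is positive, and $\phi''(x_0)>0$. So $\phi\ge1$ and $\phi$ grows at least linearly in both directions, which puts it in case (i). With $J(x)=\int_{-\infty}^x\phi^{-2}$, the function $\phi J$ is another positive solution. It is in case (ii), because $(\phi J)^{-2}=(-1/J)'$ and $J(-\infty)=0$.
\hfill$\square$

\section{Proof of Theorem \ref{exponential}}\label{proofexp}

For $k>0$, let $g(x)=e^{kx^{l+1}}$. Since $l>-1$,
$$
\frac{g''(x)}{g(x)}=k^2(l+1)^2x^{2l}+kl(l+1)x^{l-1}\sim k^2(l+1)^2x^{2l},\quad\text{as }x\to\infty.
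$$
Fix $k_1$ with $K_1<k_1<\frac{\sqrt{2c_1/D}}{l+1}$. For large $x$, we have $r\ge\frac D2g''/g$ when $k=k_1$, and $r\le\frac D2g''/g$ when $k=K_2$. By Proposition \ref{ode} and reflection, there are $c,C>0$ such that, for large $|x|$,
$$
ce^{k_1|x|^{l+1}}\le|S(x)|\le Ce^{K_2|x|^{l+1}},\qquad S'(x)\ge c|x|^le^{k_1|x|^{l+1}}.
$$
In particular, $1/S'$ is integrable. By Proposition \ref{criterion}-ii, it is enough to prove \eqref{growth} with $|S(a)|$ in place of $E_0^{(r)}T_a$. For large $|a|$ this follows from the last display, since $K_1<k_1$. On a bounded interval it holds because $S$ is bounded there and $|S(a)|\ge|a|$.
\hfill$\square$

\section{Proof of Theorem \ref{quadratic}}\label{proofquad}

Let $\lambda\ge1$ and $m=m(\lambda)$. For $\beta\ge0$, the function $g(x)=(x+\beta)^m$ satisfies $\frac D2g''/g=D\lambda/(x+\beta)^2$. Also,
$$
\frac{D\lambda}{(x+\sqrt\gamma)^2}\le\frac{D\lambda}{\gamma+x^2}\le\frac{D\lambda}{x^2},\quad x>0.
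$$
Apply Proposition \ref{ode} with $\beta=0$ and with $\beta=\sqrt\gamma$, and reflect. This gives the following implications, in which $c,C$ are positive constants and every inequality is meant for large $|x|$:
\begin{align}
r(x)\le\frac{D\lambda}{\gamma+x^2}\quad&\Longrightarrow\quad|S(x)|\le C|x|^m,\quad S'(x)\le C|x|^{m-1};\label{upper}\\
r(x)\ge\frac{D\lambda}{\gamma+x^2}\quad&\Longrightarrow\quad|S(x)|\ge c|x|^m,\quad S'(x)\ge c|x|^{m-1}.\label{lower}
\end{align}

\noindent\emph{Parts (i) and (ii).} If $\lambda=1$, then $m=2$, and \eqref{upper} shows that $1/S'$ is integrable on neither half-line. If $\lambda>1$, then $m>2$, and \eqref{lower} shows that it is integrable on both. Now use Proposition \ref{criterion}-i.

\medskip
\noindent\emph{Part (iii).} Here $r$ is even, so $S$ is odd. On $[1,\infty)$, equation \eqref{S} is Euler's equation $x^2S''=m(m-1)S$. Thus $S(x)=Ax^m+Bx^{1-m}$ there, and $A>0$ because $S(x)\ge x$. Since $m>2$, the function $1/S'$ is integrable, and Proposition \ref{criterion}-ii gives the result.

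\medskip
\noindent\emph{Part (iv).} As in part (ii), $1/S'$ is integrable. By Proposition \ref{criterion}-ii, it is enough to prove the bounds for $|S(a)|$. For large $|a|$, they are \eqref{lower} with $(\lambda_1,\gamma_1)$ and \eqref{upper} with $(\lambda_2,\gamma_2)$. After a change of constants they hold for all $|a|\ge1$, since $|S|$ is continuous and positive there.
\hfill$\square$

\begin{thebibliography}{9}

\bibitem{EM1} M. R. Evans and S. N. Majumdar, \emph{Diffusion with stochastic resetting}, Phys. Rev. Lett. \textbf{106} (2011), 160601.

\bibitem{EM2} M. R. Evans and S. N. Majumdar, \emph{Diffusion with optimal resetting}, J. Phys. A \textbf{44} (2011), 435001.

\bibitem{EMS} M. R. Evans, S. N. Majumdar and G. Schehr, \emph{Stochastic resetting and applications}, J. Phys. A \textbf{53} (2020), 193001.

\bibitem{GPMP} G. Garc\'ia-Valladares, A. Prados, A. Manacorda and C. A. Plata, \emph{How target distributions shape optimal stochastic resetting}, arXiv:2505.16626 (2025).

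\bibitem{KBHR} T. D. Keidar, O. Blumer, B. Hirshberg and S. Reuveni, \emph{Adaptive resetting for informed search strategies and the design of non-equilibrium steady-states}, Nat. Commun. \textbf{16} (2025), 7259.

\bibitem{KR} T. D. Keidar and S. Reuveni, \emph{Localization-delocalization transition in diffusion with adaptive resetting}, arXiv:2608.27090 (2026).

\bibitem{P} R. G. Pinsky, \emph{Diffusive search with spatially dependent resetting}, Stochastic Process. Appl. \textbf{130} (2020), 2954--2973; arXiv:1805.00320.

\end{thebibliography}

\end{document}
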